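\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\renewcommand{\H}{\mathbf H}
\newcommand{\K}{\mathbf K}
\newcommand{\LL}{\mathbf L}
\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calE}{\mathcal E}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}
\newcommand{\frg}{\mathfrak g}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frs}{\mathfrak s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\RE}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
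\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Representations with finite index in higher rank]{An elementary proof of rigidity for higher rank representations with finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchesne proved that simple Lie groups of real rank at least 2, as well as the groups $\PO_\K(p,\infty)$ with $p\geq2$, have no exotic representations preserving a form of finite index. We give an elementary proof of both statements, over the real, complex and quaternionic numbers and in any Hilbert dimension.

No lattice, harmonic map or building is used. The main point is that, in higher rank, a non-negative eigenvector of a maximal split torus generates a finite dimensional representation. This follows from Mautner's argument and a lemma of Kac.
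\end{abstract}
\maketitle

\section{Introduction}

Finite dimensional and unitary representations of a Lie group have a common generalization, in which the invariant Hermitian form is allowed a finite number $p$ of squares of one sign. The study of such forms goes back to Pontryagin \cite{Po}, and Naimark and Ismagilov investigated the corresponding representations in the 1960s \cite{Na,Is}. These representations also have a geometric meaning. For $\K=\R,\C$ or $\H$, the projective orthogonal group $\PO_\K(p,\kappa)$ of a form of signature $(p,\kappa)$ acts on a non-positively curved symmetric space $\calX_\K(p,\kappa)$ of rank $p$. Here $p\geq1$ is an integer, $\kappa\geq p$ is a cardinal, and the group carries the topology of pointwise convergence on $\calX_\K(p,\kappa)$.

In rank one, there are irreducible examples that are neither finite dimensional nor unitary. Monod and Py classified a one parameter family of such \emph{exotic} representations $\PO_\R(1,n)\to\PO_\R(1,\infty)$, for finite $n$ in \cite{MP14} and for infinite $n$ in \cite{MP19}. Duchesne \cite{Du23} showed that nothing of this kind exists in higher rank. Our purpose is to give an elementary proof of his two theorems. The first one concerns Lie groups.

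\begin{thm}[Duchesne]\label{splitting}
Let $G$ be a connected simple Lie group with trivial center and real rank at least 2. Let $\rho\colon G\to\PO_\K(p,\kappa)$ be a continuous representation that preserves no non-zero totally isotropic subspace. Then the underlying space is an orthogonal sum of invariant subspaces
$$\calH=E_1\oplus\dots\oplus E_k\oplus\mathcal K,$$
where the $E_i$ are finite dimensional, non-degenerate and irreducible, and $\mathcal K$ is negative definite. In particular, the representation on $\mathcal K$ is unitary.
\end{thm}

The proof in \cite{Du23}, which is the only one we know of, restricts $\rho$ to a cocompact lattice. It applies the superrigidity theorem of \cite{Du15}, which rests on the existence, regularity and rigidity of harmonic maps. It then returns to $G$ by means of property (T) and the geometry of CAT(0) spaces of finite telescopic dimension. Viola's recent analogue for non-archimedean fields \cite{Vi} also goes through cocompact lattices and harmonic maps.

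We work with $G$ directly. By a classical theorem of Naimark \cite{Na}, a maximal split torus has a non-negative eigenvector $v$. Let $\nu$ be the real part of its weight. If a root $\alpha$ is not a multiple of $\nu$, Mautner's argument \cite{Ma} shows that the orbit of $v$ under a one parameter subgroup of the root group of $\alpha$ spans a non-negative subspace. This subspace is finite dimensional because the index is finite. In higher rank these one parameter subgroups generate $G$, and a lemma of Kac \cite{Ka} then implies that the whole orbit of $v$ spans a finite dimensional subspace. Theorem~\ref{splitting} follows by induction on $p$.

The same observation leads to the second theorem.

\begin{thm}[Duchesne]\label{quad}
Let $\K,\LL\in\{\R,\C,\H\}$, let $p\geq2$ and $q\geq1$ be integers, and let $\kappa,\lambda$ be infinite cardinals. Let $\rho\colon\PO_\K(p,\kappa)\to\PO_\LL(q,\lambda)$ be a continuous geometrically dense representation. Then $\K=\LL$, $p=q$, $\kappa=\lambda$, and $\rho$ is the conjugation by a semilinear isomorphism of quadratic spaces.
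\end{thm}

From \cite{Du23} we keep the idea of exhausting a normal subgroup of the source by finite dimensional Lie groups. The original proof continues with the solution of Tits' center conjecture and Tits' description of isomorphisms of polar spaces. Instead, we construct the isomorphism as an intertwining operator, after a short computation with weights.

\begin{rem}
No result of \cite{Du23} or \cite{Du15} is used. The results of Naimark and Kac are proved below in the form we need. We rely on the basic description of $\calX_\K(p,\kappa)$, on textbook linear algebra and Lie theory, and on the density of smooth vectors. To lift complex projective representations, we also use Bargmann's theorem. The description of the full isometry group and the topological simplicity theorem of \cite{Du23} are neither needed nor reproved.
\end{rem}

\tableofcontents

\section{Pontryagin spaces and their symmetric spaces}

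\subsection{Forms of finite index}
Scalars act on the right. A \emph{Pontryagin space} of signature $(p,\kappa)$ is a $\K$-vector space with a Hermitian form $\varphi$ and an orthogonal decomposition $\calH=\calH_+\oplus\calH_-$, where $(\calH_+,\varphi)$ and $(\calH_-,-\varphi)$ are Hilbert spaces of dimensions $p<\infty$ and $\kappa$. The integer $p$ is the \emph{index}. The Hilbert sum of these two spaces provides a scalar product and a norm on $\calH$, but orthogonality always refers to $\varphi$.

We write $Q(v)=\varphi(v,v)$ and $B=\RE\varphi$. Vectors and subspaces are called positive, non-negative, and so on, according to the sign of $Q$. The pair $(\calH,B)$ is a real Pontryagin space of index $p\dim_\R\K$. Its complexification $\calH_\C=\calH\otimes_\R\C$, with the Hermitian extension of $B$, is a complex Pontryagin space of that same index.

Two standard facts will be used freely (see \cite{Bo}).
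\begin{itemize}
\item A non-negative subspace has dimension at most $p$, since it projects injectively to $\calH_+$.
\item A closed non-degenerate subspace $F$ is a Pontryagin space, $\calH=F\oplus F^\bot$, and the indices add up. Indeed, the self-adjoint operator representing $\varphi|_F$ is an injective finite rank perturbation of $-\Id$, so it is invertible.
\end{itemize}

We denote by $\OO_\K(p,\kappa)$ the group of bounded invertible operators preserving $\varphi$, and by $Z$ the group of central scalars of modulus one. Thus $Z$ is the circle if $\K=\C$ and $\{\pm1\}$ otherwise. The class of $g$ in $\PO_\K(p,\kappa)=\OO_\K(p,\kappa)/Z$ is written $[g]$. A \emph{continuous representation on $\calH$} is a homomorphism to $\OO_\K(p,\kappa)$ that is continuous for the strong operator topology.

\subsection{The symmetric space}\label{symm}
Let $\kappa\geq p\geq1$. The points of $\calX=\calX_\K(p,\kappa)$ are the positive subspaces of dimension $p$; we refer to \cite{Du13} for the geometry of this space. The tangent space $\frp_x$ at $x$ consists of the $\varphi$-skew operators that send $x$ into $x^\bot$ and $x^\bot$ into $x$. The exponential map $S\mapsto e^Sx$ is a diffeomorphism $\frp_x\to\calX$. If $J_x$ is the operator equal to $\Id$ on $x$ and to $-\Id$ on $x^\bot$, then $x\mapsto J_x$ is a topological embedding for the operator norm.

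A non-empty subset $\calY\subset\calX$ is a \emph{totally geodesic subspace} if, for each $x\in\calY$, it is the image under the exponential map of a closed subspace of $\frp_x$. For example, the fixed point set of an element of $\OO_\K(p,\kappa)$ is either empty or a totally geodesic subspace.

The stabilizer of a totally isotropic subspace $I\neq0$ fixes a point at infinity. This point is the common endpoint of the rays $e^{tS_x}x$, where $S_x$ is $\Id$ on $I$, $-\Id$ on $J_xI$ and $0$ on $(I+J_xI)^\bot$. To see that two such rays are asymptotic, restrict to the span of $I$ and of their origins, where this is the classical finite dimensional statement.

Finally, every positive line is the intersection of two points of $\calX$. Indeed, let $e_1,\dots,e_p$ be an orthonormal basis of some $x\in\calX$ with $e_1$ on the line. Take $f_2,\dots,f_p\in x^\bot$ orthonormal for $-\varphi$, and intersect $x$ with the span of $e_1,2e_2+f_2,\dots,2e_p+f_p$.

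\begin{defn}
A representation in $\PO_\K(p,\kappa)$ is \emph{geometrically dense} if it fixes no point at infinity and preserves no totally geodesic subspace other than $\calX$.
\end{defn}

\section{Lifts of projective representations}

This section is a routine passage from actions on $\calX$ to linear representations on $\calH$.

\begin{lem}\label{conv}
Let $(T_n)$ be a sequence in $\OO_\K(p,\kappa)$ such that $T_nx\to x$ for all $x\in\calX$. Then a subsequence converges strongly to an element of $Z$. In particular, $\PO_\K(p,\kappa)$ acts faithfully on $\calX$ and is Hausdorff.
\end{lem}

\begin{proof}
The Hilbert adjoint of $T_n$ satisfies $T_nT_n^*=J_{T_n\calH_+}J_{\calH_+}$, so $(T_n)$ is bounded. If $w\in x\in\calX$, then $(\Id-J_x)T_nw=(J_{T_nx}-J_x)T_nw\to0$. So $(T_nw)$ is relatively compact and accumulates only in $x$. For positive $w$, the line $w\K$ is an intersection of two points of $\calX$, so $(T_nw)$ accumulates only in $w\K$.

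Fix a positive vector $e$ and pass to a subsequence such that $T_ne\to ec$. Let $w\notin e\K$ be such that $w$ and $e+w$ are positive. An accumulation point $wc'$ of $(T_nw)$ satisfies $ec+wc'\in(e+w)\K$, whence $c'=c$. These vectors $w$ form a non-empty open set, so they span $\calH$ over $\R$, and $T_nw\to wc$ for all $w\in\calH$. The limit is $\K$-linear and preserves $Q$, so $c\in Z$.
\end{proof}

We use the following theorem of Bargmann \cite{Ba}: \emph{on a semisimple Lie group, any continuous circle valued 2-cocycle defined near the identity is, near the identity, the coboundary of a continuous function.}

\begin{prop}\label{lift}
Let $G$ be a connected semisimple Lie group. Any continuous homomorphism $\rho\colon G\to\PO_\K(p,\kappa)$ lifts to a unique continuous representation of the universal cover $\widetilde G$ on $\calH$.
\end{prop}

\begin{proof}
Fix a positive vector $e$. Set $\tau(T)=\varphi(e,Te)$ if $\K=\C$ and $\tau(T)=B(e,Te)$ otherwise. By Lemma~\ref{conv}, $\tau$ does not vanish on the lifts of $\rho(g)$ for $g$ near $1$. For such $g$, let $s(g)$ be the unique lift with $\tau(s(g))>0$. If $g_n\to g$, the same lemma shows that any subsequence of $(s(g_n))$ has a further subsequence converging strongly to $zs(g)$ for some $z\in Z$. The normalization forces $z=1$. So $s$ is strongly continuous, and $s(g)s(h)=\omega(g,h)s(gh)$ defines a continuous local cocycle with values in $Z$ and $\omega(1,1)=1$.

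If $Z=\{\pm1\}$, then $\omega=1$ near $(1,1)$. If $\K=\C$, Bargmann's theorem allows us to arrange this by multiplying $s$ by a continuous function. Now $s$ is a local homomorphism, and it extends to $\widetilde G$ by the monodromy principle. Two lifts differ by a homomorphism $\widetilde G\to Z$, which is trivial because $\widetilde G$ is perfect.
\end{proof}

\section{Eigenvectors and finite vectors}

The two lemmas of this section are classical and have nothing to do with the rank. The first one is a special case of the theorems of Pontryagin and Naimark \cite{Po,Na}.

\begin{lem}\label{naimark}
A continuous representation of $\R^n$ on a complex Pontryagin space of index at least 1 has a non-negative common eigenvector.
\end{lem}

\begin{proof}
We first show that a bounded $\varphi$-symmetric operator $T$ has a non-negative eigenvector. In finite dimension, take any eigenvector; if it is negative, pass to its orthogonal and use induction. In general, apply this to the compression of $T$ to a finite dimensional subspace $F\supset\calH_+$. We get $v_F=v_F^++v_F^-$ with $\|v_F^-\|\leq\|v_F^+\|=1$, and a scalar $t_F$ with $|t_F|\leq\|T\|$, such that $Tv_F-t_Fv_F\in F^\bot$. Along a subnet, $t_F\to t$ and $v_F\to v$ weakly. Then $Tv=tv$, and $\|v^-\|\leq\|v^+\|=1$ because $\calH_+$ is finite dimensional.

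Next, commuting bounded $\varphi$-symmetric operators $T_1,\dots,T_k$ have a non-negative common eigenvector. Let $F$ be an eigenspace of $T_1$ containing a non-zero non-negative vector. All the $T_j$ preserve $F$ and $F\cap F^\bot$. If $F\cap F^\bot\neq0$, it is totally isotropic, hence finite dimensional, and it contains a common eigenvector. Otherwise $F$ is a Pontryagin space of index at least 1, and we conclude by induction on $k$.

For a representation $\pi$ of $\R^n$, apply this to the operators $\pi(a)+\pi(a)^{-1}$ and $i(\pi(a)-\pi(a)^{-1})$, where $a$ runs through a finite set generating a dense subgroup. The resulting line is invariant under $\R^n$ by continuity.
\end{proof}

A vector is \emph{$G$-finite} if its $G$-orbit spans a finite dimensional subspace. The algebraic part of the next lemma is due to Kac \cite{Ka}; see also Fernando \cite{Fe}.

\begin{lem}\label{kac}
Let $\pi$ be a continuous representation of a connected Lie group $G$ on a Pontryagin space $\calH$, and let $v\in\calH$. Assume that the Lie algebra $\frg$ is generated by elements $X$ such that $v$ is $\exp(\R X)$-finite. Then $v$ is $G$-finite.
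\end{lem}

\begin{proof}
Let $D$ be the Fr\'echet space of smooth vectors, which is dense in $\calH$ \cite{Ga}, and let $D'$ be its continuous real dual. Both $G$ and $\frg$ act on $D'$, by $(g\eta)(d)=\eta(\pi(g)^{-1}d)$ and $(X\eta)(d)=-\eta(Xd)$. The map $w\mapsto B(w,\cdot)$ is an equivariant injection, through which we view $\calH$ inside $D'$.

Let $M=U(\frg)v\subset D'$. Call a vector \emph{$X$-finite} if it lies in a finite dimensional $X$-stable subspace. Let $\calS$ be the set of $X\in\frg$ such that every vector of $M$ is $X$-finite. For $X\in\calS$, the operators $e^{tX}$ are well defined on $M$.

If $F\subset M$ is finite dimensional and $X$-stable, the product map $\frg\otimes F\to M$ intertwines $\ad X\otimes1+1\otimes X$ with $X$. This has two consequences. First, the $X$-finite vectors form a $\frg$-submodule, so $X\in\calS$ as soon as $v$ is $X$-finite. This is the case when $v$ is $\exp(\R X)$-finite, as one sees by differentiating the action on the span of the orbit. Thus $\calS$ generates $\frg$. Second, for $X,Y\in\calS$, the element $e^{t\ad X}Y$ acts on $M$ as $e^{tX}Ye^{-tX}$, so it belongs to $\calS$. Differentiating at $t=0$ shows that the linear span of $\calS$ is a subalgebra.

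Hence $\calS$ contains a basis $X_1,\dots,X_n$ of $\frg$. By the Poincar\'e--Birkhoff--Witt theorem,
$$M=\R[X_1]\cdots\R[X_n]\,v,$$
and this space is finite dimensional.

Finally, for $X\in\frg$, $\eta\in M$ and $d\in D$, the function $t\mapsto(e^{tX}\eta)(\pi(\exp tX)d)$ has zero derivative. So $\exp(X)\eta=e^X\eta\in M$, and $M$ is $G$-invariant.
\end{proof}

\section{Representations of simple Lie groups of higher rank}

Let $\frg$ be a real simple Lie algebra and let $\fra$ be a Cartan subspace, so that $\dim\fra$ is the real rank. We write $\frg=\bigoplus_{\alpha\in\fra^*}\frg_\alpha$ for the restricted root space decomposition, the term $\frg_0$ included.

\begin{prop}\label{key}
Let $G$ be a connected Lie group whose Lie algebra $\frg$ is simple of real rank at least 2. Let $\pi$ be a continuous representation of $G$ on a complex Pontryagin space. Then every non-negative eigenvector $v$ of $\exp(\fra)$ is $G$-finite.
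\end{prop}

\begin{proof}
Let $\nu\in\fra^*$ be such that the eigenvalue of $\pi(\exp h)$ on $v$ has modulus $e^{\nu(h)}$ for all $h\in\fra$. Let $\alpha\notin\R\nu$ be a root and let $X\in\frg_\alpha$. Choose $h\in\fra$ with $\nu(h)=0$ and $\alpha(h)<0$, and set $a=\exp h$. For $u\in\exp(\R X)$, we have $a^nua^{-n}\to1$. Since $\pi(a)$ multiplies $v$ by a scalar of modulus one,
$$\varphi(v,\pi(u)v)=\varphi\bigl(v,\pi(a^nua^{-n})v\bigr)\longrightarrow Q(v).$$
So $\varphi(\pi(u)v,\pi(u')v)=Q(v)$ for all $u,u'\in\exp(\R X)$, and therefore
$$Q\Bigl(\sum_jc_j\pi(u_j)v\Bigr)=\Bigl|\sum_jc_j\Bigr|^2Q(v)\geq0$$
for all $u_j\in\exp(\R X)$ and $c_j\in\C$. A non-negative subspace is finite dimensional, so $v$ is $\exp(\R X)$-finite.

Let $\frs$ be the subalgebra generated by the $\frg_\alpha$ with $\alpha\notin\R\nu$. It is non-zero, because the roots span $\fra^*$ and $\dim\fra\geq2$. If $\beta\in\R\nu$ and $\alpha\notin\R\nu$, then $[\frg_\beta,\frg_\alpha]\subset\frg_{\alpha+\beta}$ and $\alpha+\beta\notin\R\nu$. So $\frs$ is normalized by the $\frg_\beta$ with $\beta\in\R\nu$, and it contains all the other root spaces. Thus $\frs$ is an ideal, $\frs=\frg$, and Lemma~\ref{kac} applies.
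\end{proof}

\begin{rem}
The rank is used only to ensure that $\frs\neq0$. In rank one, all roots lie in $\R\nu$ as soon as $\nu\neq0$, which leaves room for the exotic representations.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{splitting}]
By Proposition~\ref{lift}, it suffices to treat a continuous representation of $\widetilde G$ on a Pontryagin space $\calH$ with no non-zero invariant totally isotropic subspace. We argue by induction on the index, the case of index $0$ being trivial.

If the index is at least 1, Lemma~\ref{naimark} and Proposition~\ref{key} give a non-zero, non-negative, $\widetilde G$-finite vector $v_1+iv_2\in\calH_\C$. Both $v_1$ and $v_2$ are $\widetilde G$-finite, and $Q(v_1)+Q(v_2)\geq0$. So one of them is non-zero and non-negative. Let $F\subset\calH$ be the $\K$-span of its orbit, which is finite dimensional.

Every invariant subspace $E\subset F$ is non-degenerate, since $E\cap E^\bot$ is invariant and totally isotropic. So $F$ is non-degenerate and is an orthogonal sum of irreducible subspaces. As $F$ is not negative definite, $F^\bot$ has smaller index than $\calH$, and the induction hypothesis applies to it.
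\end{proof}

\section{Representations of \texorpdfstring{$\PO_\K(p,\kappa)$}{PO(p,kappa)}}

In this section, $\rho$ is as in Theorem~\ref{quad}. The Pontryagin spaces of the source and the target are $\calH$ and $\calH'$, with real forms $B$ and $B'$. Let $r=q\dim_\R\LL$ be the index of $B'$. The group
$$\widehat G=\{(g,g')\in\OO_\K(p,\kappa)\times\OO_\LL(q,\lambda)\ :\ \rho([g])=[g']\}$$
acts on $\calH$ through its first coordinate and on $\calH'$ through its second one.

\subsection{Finite dimensional subgroups}
Let $\calE$ be the directed set of finite dimensional subspaces $E\subset\calH$ that contain a point of $\calX_\K(p,\kappa)$ and satisfy $\dim E\geq4r+2p+6$. They are non-degenerate and their union is $\calH$. Let $\SO_\K(E)$ be the group of isometries of $E$ with determinant one (no condition if $\K=\H$), extended by the identity on $E^\bot$. Its identity component $G_E$ has index at most 2, and its Lie algebra $\frg_E$ is simple of real rank $p$.

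Proposition~\ref{lift} gives a representation $\pi_E$ of $\widetilde G_E$ on $\calH'$. By uniqueness, these representations are compatible with inclusions in $\calE$. Let $\Gamma_E$ be the image of $\widetilde G_E$ in $\widehat G$ under the covering map and $\pi_E$. It is perfect, and together with central scalars it generates the preimage of $G_E$ in $\widehat G$. So it is the commutator subgroup of this preimage. Therefore the directed union $\Gamma=\bigcup_{E\in\calE}\Gamma_E$ is a normal subgroup of $\widehat G$.

\begin{lem}\label{irr}
The only closed $\widehat G$-invariant $\LL$-subspaces of $\calH'$ are $0$ and $\calH'$. Moreover, $\Gamma$ fixes no non-zero vector of $\calH'$.
\end{lem}

\begin{proof}
Let $F\neq0,\calH'$ be such a subspace. If $F\cap F^\bot\neq0$, there is a fixed point at infinity. Otherwise, the operator equal to $\Id$ on $F$ and to $-\Id$ on $F^\bot$ commutes with $\widehat G$. Its fixed point set in $\calX_\LL(q,\lambda)$ is non-empty, since it contains $F_+\oplus(F^\bot)_+$, and it is proper by Lemma~\ref{conv}. Both cases contradict geometric density.

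Since $\Gamma$ is normal, it follows that if $\Gamma$ fixes a non-zero vector, then it acts trivially on $\calH'$. In that case $\rho$ is trivial on each $G_E$, so it maps $\bigcup_E\SO_\K(E)$ onto a group of order at most 2. This union has dense image in $\PO_\K(p,\kappa)$. Indeed, any finitely many points of $\calX_\K(p,\kappa)$ lie in some $E_1\in\calE$. Given $g\in\OO_\K(p,\kappa)$, choose $E\in\calE$ strictly containing $E_1+gE_1$. Witt's theorem extends $g|_{E_1}$ to an isometry of $E$, whose determinant can be adjusted on a line of $E\cap E_1^\bot$. So the whole image of $\rho$ has order at most 2. It then fixes the midpoint of an orbit, which contradicts geometric density.
\end{proof}

The complexification of $\frg_E$ is $\mathfrak{so}_{2n}$ or $\mathfrak{so}_{2n+1}$ if $\K=\R$, $\mathfrak{sl}_n$ if $\K=\C$, and $\mathfrak{sp}_{2n}$ if $\K=\H$. In all cases $n\geq2r+3\geq5$. If $V$ is its defining representation, then $E\otimes_\R\C$ is respectively $V$, $V\oplus V^*$ and $V\oplus V$. Counting dimensions, we see that the real commutant of $G_E$ on $E$ consists of the right multiplications by elements of $\K$. In particular, $E$ is irreducible over $\R$. It also follows that every $\Gamma$-invariant real bilinear form on $\calH$ can be written as
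\begin{equation}\label{schur}
(v,w)\mapsto B(vk,w)
\end{equation}
for a unique $k\in\K$. The form is symmetric exactly when $k$ is real.

Let $I,I'\subset E$ be totally isotropic subspaces in duality, of dimension 2 if $\K=\R$ and of dimension 1 otherwise. Let $h\in\frg_E$ be $\Id$ on $I$, $-\Id$ on $I'$ and $0$ on $(I+I')^\bot$. In the usual coordinates $\eps_1,\dots,\eps_n$ on a suitable Cartan subalgebra of $\frg_E\otimes\C$, the element $h$ is the coroot $(1,-1,0,\dots,0)$.

\begin{lem}\label{small}
Let $W\subset\calH'$ be a finite dimensional real subspace on which $\Gamma_E$ acts irreducibly and non-trivially. Then $W$ is isomorphic to $E$ as a real representation of $\Gamma_E$.
\end{lem}

\begin{proof}
On $W$, the coroot $h$ is diagonalizable with integer eigenvalues, and it is skew for $B'$. The sum of the eigenspaces with positive eigenvalues is thus totally isotropic, and likewise for negative eigenvalues. So $h$ has rank at most $2r$, and at most $2r$ weights $\mu=(\mu_1,\dots,\mu_n)$ of $W\otimes\C$ satisfy $\mu_1\neq\mu_2$.

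The set of weights is invariant under permutations of the coordinates. If a weight has $\mu_1\neq\mu_2$, then $\mu_3=\dots=\mu_n$, since otherwise permuting the last $n-2$ coordinates would give at least $n-2>2r$ such weights. Hence:
\begin{equation}\label{pairs}
\text{no weight has $\mu_i\neq\mu_j$ and $\mu_k\neq\mu_l$ with $i,j,k,l$ distinct.}
\end{equation}
So all the coordinates of a weight, except possibly one, are equal: $\mu=c(1,\dots,1)+k\eps_i$. For $\mathfrak{sl}_n$, we may take $c=0$. In the other cases, changing the signs of two coordinates other than the $i$-th gives another weight, so $c=0$ by \eqref{pairs}.

For $j\neq i$, the number $k$ is the value of $\mu$ on the coroot of $\eps_i-\eps_j$, so it is an integer. If $|k|\geq2$, the root string from $k\eps_i$ to $k\eps_j$ contains a weight with exactly two non-zero coordinates, contradicting \eqref{pairs}. So the non-zero weights are among the $\pm\eps_i$, and $W\otimes\C$ contains $V$ or $V^*$. Both occur in $E\otimes_\R\C$. Hence there is a non-zero real equivariant map $W\to E$, and it is an isomorphism by irreducibility.
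\end{proof}

\subsection{Intertwiners}
An \emph{intertwiner} is an $\R$-linear $\Gamma$-equivariant map $\calH\to\calH'$. No continuity is assumed.

\begin{prop}\label{inter}
There is a non-zero intertwiner.
\end{prop}

\begin{proof}
Fix $E_0\in\calE$ and a Cartan subspace $\fra$ of $\frg_{E_0}$. Since the real rank is always $p$, it is also a Cartan subspace of $\frg_E$ for $E\supset E_0$. By Lemma~\ref{naimark}, $\exp(\fra)$ has a non-negative eigenvector in $\calH'_\C$. By Proposition~\ref{key}, this vector is $\Gamma_E$-finite for all $E\supset E_0$. Taking its real or imaginary part, we get a non-zero $w\in\calH'$ with the same finiteness property.

By Lemma~\ref{irr}, $w$ is not fixed by $\Gamma_E$ when $E$ is large enough. The real span of $\Gamma_Ew$ then contains a non-trivial irreducible representation. So, by Lemma~\ref{small}, the space $\calM_E$ of $\R$-linear $\Gamma_E$-equivariant maps $E\to\calH'$ is non-zero.

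A non-zero element of $\calM_E$ is injective, because $E$ is irreducible. It follows that the restriction $\calM_{E'}\to\calM_E$ is injective for $E\subset E'$, so that no $\calM_E$ is zero. It also follows that evaluation at a non-zero vector of $I$ embeds $\calM_E$ in the eigenspace of $\pi_E(\exp h)$ for the eigenvalue $\exp(1)$. This eigenspace is totally isotropic, so $\dim\calM_E\leq r$.

Choose $E$ with $\dim\calM_E$ minimal. All restrictions $\calM_{E'}\to\calM_E$ with $E'\supset E$ are then bijective. So a non-zero element of $\calM_E$ extends uniquely to each such $E'$, and these extensions define an intertwiner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quad}]
We first identify $\calH'$ with a power of $\calH$. A non-zero intertwiner $T$ is injective, since it is so on all large $E\in\calE$. By \eqref{schur}, $B'(Tv,Tw)=cB(v,w)$ for some real $c$. We have $c>0$, since otherwise $T(\calH_-)$ would be an infinite dimensional non-negative subspace. So a multiple of $T$ is isometric.

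Let $T_1,\dots,T_m$ be a maximal family of isometric intertwiners with pairwise $B'$-orthogonal images. We have $1\leq m\leq r$, by Proposition~\ref{inter} and because the index of $B'$ is $r$. For any intertwiner $T$, \eqref{schur} gives $k_i\in\K$ with $B'(Tv,T_iw)=B(vk_i,w)$. The intertwiner $v\mapsto Tv-\sum_iT_i(vk_i)$ has image orthogonal to all the $T_i(\calH)$, so it vanishes by maximality. That is,
\begin{equation}\label{all}
Tv=\sum_iT_i(vk_i)\qquad\text{for all }v\in\calH.
\end{equation}

For a $\K$-subspace $F\subset\calH$, set $\Phi(F)=\bigoplus_iT_i(F)$. By \eqref{all}, this is the sum of the images of $F$ under all intertwiners. If $T$ is an intertwiner, so is $v\mapsto(Tv)l$ for $l\in\LL$. So is $g'Tg^{-1}$ for $(g,g')\in\widehat G$, because $\Gamma$ is normal. Hence $\Phi(F)$ is an $\LL$-subspace and $g'\Phi(F)=\Phi(gF)$. By Lemma~\ref{irr}, $\Phi(\calH)$ is dense in $\calH'$.

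Let $x\in\calX_\K(p,\kappa)$. Then $\Phi(x)$ is positive and finite dimensional, and the negative subspace $\Phi(x^\bot)$ is dense in $\Phi(x)^\bot$. So the Pontryagin space $\Phi(x)^\bot$ has index $0$, that is, it is a Hilbert space for $-B'$. Its dense subspace $\Phi(x^\bot)$ is complete, being isometric to $(x^\bot)^m$. Thus $\Phi(x)\in\calX_\LL(q,\lambda)$, and $(T_1,\dots,T_m)$ identifies $\calH^m$ with $\calH'$.

We now show that $m=1$. For $S\in\frp_x$, let $S^{\oplus m}$ be the operator $T_iv\mapsto T_iSv$ of $\calH'$. It is $\LL$-linear because, by \eqref{all}, $\LL$ acts on $\calH^m$ through right multiplication by matrices over $\K$. The operators $S^{\oplus m}$ form a closed subspace of $\frp_{\Phi(x)}$, and $\Phi(e^Sx)=e^{S^{\oplus m}}\Phi(x)$. So $\{\Phi(x):x\in\calX_\K(p,\kappa)\}$ is an invariant totally geodesic subspace. By geometric density, it is the whole of $\calX_\LL(q,\lambda)$. In particular, every positive vector of $\calH'$ lies in some $\Phi(x)$. If we had $m\geq2$, this would fail for $T_1v+T_2w$ with $Q(v)>-Q(w)>0$.

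So $T=T_1$ is an isometric $\R$-linear bijection $\calH\to\calH'$. By \eqref{all}, the formula $(Tv)l=T(v\sigma(l))$ defines an embedding of real algebras $\sigma\colon\LL\to\K$. A positive $\LL$-line is the intersection of two points of $\calX_\LL(q,\lambda)$, so it has the form $T(x\cap y)$, where $x\cap y$ is a non-zero $\K$-subspace. Hence $\dim_\R\LL\geq\dim_\R\K$ and $\sigma$ is an isomorphism. Thus $\K=\LL$ and $T$ is a semilinear isomorphism of quadratic spaces, which gives $p=q$ and $\kappa=\lambda$.

Finally, let $(g,g')\in\widehat G$. By \eqref{all}, $T^{-1}g'Tg^{-1}$ is the right multiplication by some $k\in\K$. This map is $\K$-linear and preserves $Q$, so $k\in Z$. Therefore $\rho([g])=[g']=[TgT^{-1}]$.
\end{proof}

\end{document}
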